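\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\car}{\curvearrowright}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\mathbin{\overline\otimes}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathbb E}

\title[Unique decompositions for direct sums]{Unique group-measure space decompositions for finite and infinite direct sums}
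\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chifan and Peterson proved that free ergodic p.m.p.\ actions of products of two groups in their class $\CR$ have a unique group measure space Cartan subalgebra. We prove this for any finite number of factors. For strongly ergodic actions of infinite direct sums of torsion-free groups in $\CR$, we show that uniqueness holds if and only if the crossed product is full. In particular it holds for all mixing actions. For infinite direct sums of free groups, the same criterion characterizes uniqueness among all Cartan subalgebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Notations}

A free, ergodic, probability measure preserving (p.m.p.) action $\G\car X$ of a countable group gives a II$_1$ factor $M=L^\infty(X)\rtimes\G$. A Cartan subalgebra $B\subset M$ is a \emph{group measure space Cartan subalgebra} if $M=B\rtimes\La$ for some group $\La$. When all such subalgebras are unitarily conjugate, $M$ determines the orbit equivalence relation of the action. If the action is also orbit equivalence (OE) superrigid, then $M$ determines the action up to conjugacy, and the action is called \emph{$W^*$-superrigid}.

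The first uniqueness theorem for Cartan subalgebras, due to Ozawa and Popa \cite{OP}, concerned profinite actions. For group measure space Cartan subalgebras, Peterson \cite{Pe2} treated further profinite actions, and Popa and Vaes \cite{PV1} found groups for which every action is covered. Chifan and Peterson \cite{CP} then introduced the class $\CR$ of countable i.c.c.\ groups $G$ such that:
\begin{enumerate}
\item[(a)] $G$ has an unbounded $1$-cocycle into a mixing orthogonal representation;
\item[(b)] $G$ has a nonamenable subgroup $\Omega$ with the relative property (T).
\end{enumerate}
(They also require $\Omega$ to be i.c.c., which we do not need.) Their main theorem gives uniqueness for all free ergodic p.m.p.\ actions of products of at most two groups in $\CR$.

Vaes \cite{Va} allowed relatively mixing representations, again for at most two factors. Later theorems cover all finite products and all Cartan subalgebras, but they require weak amenability \cite{PV2,PV3} or a splitting as an amalgamated free product \cite{Io}. Neither is assumed in $\CR$. Very recently Zhao \cite{Zh} settled the case of Bernoulli shifts of arbitrary nonamenable groups.

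Our first result removes the bound on the number of factors.

\begin{thmA}[Corollary \ref{finite} below]
Let $m\ge1$ and let $\G_1,\dots,\G_m$ satisfy {\rm(a)} and {\rm(b)}. For every free ergodic p.m.p.\ action of $\G=\G_1\times\dots\times\G_m$, the factor $L^\infty(X)\rtimes\G$ has a unique group measure space Cartan subalgebra up to unitary conjugacy.
\end{thmA}

For infinitely many factors the conclusion cannot hold for all actions. As in the example of Connes and Jones \cite{CJ}, central sequences produce new Cartan subalgebras. Our main result says that, for strongly ergodic actions of torsion-free groups, this is the only obstruction.

A \emph{tail} of $\bigoplus_{i\in I}\G_i$ is a subgroup $\bigoplus_{i\notin J}\G_i$ with $J$ finite. A group \emph{acts discretely} on $(X,\mu)$ if no sequence of its nontrivial elements tends to the identity in the weak topology of $\operatorname{Aut}(X,\mu)$.

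\begin{thmB}[Theorem \ref{main} below]
Let $\G=\bigoplus_{i\in I}\G_i$, where $I$ is countable, $\G_i\in\CR$ for all $i$, and all but finitely many $\G_i$ are torsion-free. Let $\G\car X$ be a free, strongly ergodic p.m.p.\ action and put $M=L^\infty(X)\rtimes\G$. The following are equivalent:
\begin{enumerate}
\item $M$ has a unique group measure space Cartan subalgebra up to unitary conjugacy;
\item $M$ is full;
\item some tail of $\G$ acts discretely.
\end{enumerate}
If these conditions fail, then $M$ has continuum many unitary conjugacy classes of group measure space Cartan subalgebras.
\end{thmB}

\begin{cor*}
For $\G$ as in Theorem B, every free mixing, or mildly mixing, p.m.p.\ action has a unique group measure space Cartan subalgebra.
\end{cor*}

If the $\G_i$ are nonabelian free groups, or torsion-free nonelementary hyperbolic groups, the same equivalence holds for \emph{all} Cartan subalgebras (Theorem \ref{allcartan}). That statement is false when torsion is allowed (Proposition \ref{torsion}). We know of no earlier criterion of this kind for infinite direct sums.

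The proof has two parts. Write $A=L^\infty(X)$ and suppose that $M=B\rtimes\La$. First we show that $B$ can be intertwined away from each single factor $\G_i$. We use the comultiplication $\Delta$ and the transfer of rigidity of \cite{PV1}, together with the convergence criteria of \cite{CP}. The new ingredient is the coassociativity of $\Delta$. It shows that if $\Delta(L\Omega)$, for $\Omega<\G_i$, has bounded Fourier support in the $i$-th coordinate, then the same is true in every coordinate. This argument does not depend on the number of factors.

In the second part we control all distant coordinates at once. For a finite set $J$ of distant indices, we average over $B$ the Jones projection that removes these coordinates. The result is almost central, so fullness makes it close to a function on $\bigoplus_{i\in J}\G_i$. This function is concentrated on a finite subgroup, which is trivial in the absence of torsion.

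Chifan and Peterson also asked whether their factors have a unique Cartan subalgebra. We do not settle this for general groups in $\CR$.

\vskip 0.05in
\noindent{\bf Organization of the paper.} Sections \ref{s1} and \ref{s2} contain background on intertwining and on Gaussian deformations. Section \ref{s3} gives short proofs of the convergence criteria. Section \ref{s4} contains the transfer lemmas. Theorems A and B are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} gives applications to $W^*$-superrigidity, and Section \ref{s8} treats arbitrary Cartan subalgebras.

\vskip 0.05in
\noindent{\bf Notations.} Finite von Neumann algebras carry a faithful normal tracial state $\tau$. Except for ultrapowers, they have separable predual. We write $(Q)_1$ for the unit ball of $Q$, $E_Q$ for the conditional expectation, $\NN_N(Q)$ for the normalizer, and $(\langle N,e_Q\rangle,\Tr)$ for the basic construction. We fix a free ultrafilter $\omega$ on $\mathbb N$.

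For $\G=\bigoplus_{i\in I}\G_i$, $M=A\rtimes_\sigma\G$ and $J\subset I$, we put
\[
\G_J=\bigoplus_{i\in J}\G_i,\qquad M_J=A\rtimes\G_J,\qquad M_{(i)}=M_{I\setminus\{i\}}.
\]
We use the relative property (T) of $\Omega<G$ in two equivalent forms \cite{Jo}. Positive definite functions on $G$ that tend to $1$ pointwise do so uniformly on $\Omega$. Almost $G$-invariant vectors are close to $\Omega$-invariant vectors.

\section{Intertwining techniques}\label{s1}

Let $N=N_0\rtimes G$ be a tracial crossed product. For $F\subset G$, let $P_F$ be the orthogonal projection onto the closed span of $\{N_0u_g: g\in F\}$. We call a bounded set $\VV\subset N$ \emph{tight} if
\[
\inf_{F\text{ finite}}\ \sup_{x\in\VV}\|x-P_F(x)\|_2=0 .
\]
Put $\TT=N_0^\omega\rtimes G\subset N^\omega$. A bounded set is tight exactly when every sequence in it represents an element of $\TT$. In particular, products of tight sets are tight.

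We call $x=(x_n)\in N^\omega$ \emph{far} if $E_\TT(x)=0$, that is, if $\lim_\omega\|P_F(x_n)\|_2=0$ for every finite $F$. The far elements form a $\TT$-bimodule.

We use Popa's intertwining theorem \cite[Theorem 2.1, Corollary 2.3]{Po2} in the form given in \cite[Lemma 2.5, Proposition 2.6]{Va}.

\begin{prop}\label{z}
Let $\GG\subset\UU(N)$ be a group and $Q=\GG''$. There is a projection $z(Q)$ in the center of $\NN_N(Q)''$, depending only on $Q$, such that:
\begin{enumerate}
\item $(Q)_1z(Q)$ is tight;
\item $w(1-z(Q))$ is far for some sequence $w=(w_n)$ in $\GG$.
\end{enumerate}
Moreover, $Q\prec_NN_0$ if and only if $z(Q)\ne0$, if and only if $Q'\cap\langle N,e_{N_0}\rangle$ contains a nonzero projection of finite trace.
\end{prop}

It follows that, for $x\in N$,
\begin{equation}\label{zchar}
\GG x\text{ is tight}\iff x=z(Q)x .
\end{equation}
Indeed, if $\GG x$ is tight, then $w(1-z(Q))x=(1-z(Q))wx$ is far and lies in $\TT$, so it vanishes.

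\begin{thm}[{\cite[Theorem A.1]{Po1}}]\label{conj}
Two Cartan subalgebras $A,B$ of a {\rm II}$_1$ factor $M$ are unitarily conjugate if and only if $B\prec_MA$.
\end{thm}

\section{Background on Gaussian deformations}\label{s2}

Let $N=N_0\rtimes G$, and let $c:G\to H$ be a cocycle into a mixing orthogonal representation. As in \cite{Va}, we use the Gaussian dilation of \cite{PS,Si} in place of closable derivations.

Let $D$ be the abelian von Neumann algebra generated by unitaries $s(\xi)$, $\xi\in H$, with $s(\xi+\eta)=s(\xi)s(\eta)$ and $\tau(s(\xi))=e^{-\|\xi\|^2}$. The natural action $G\car D$ is mixing. On $\tilde N=(D\oo N_0)\rtimes G$, define automorphisms $\alpha_t$ which fix $D\oo N_0$ and satisfy $\alpha_t(u_g)=s(tc(g))u_g$. For $x=\sum x_gu_g\in N$ we have
\[
\|\alpha_t(x)-x\|_2^2=2\sum_g(1-e^{-t^2\|c(g)\|^2})\|x_g\|_2^2,
\]
which increases with $t>0$. Put $\delta_t(x)=\alpha_t(x)-E_N(\alpha_t(x))$. Since $1-\rho^2\le2(1-\rho)\le2(1-\rho^2)$ for $0\le\rho\le1$, we have
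\begin{equation}\label{trans}
\|\delta_t(x)\|_2\le\|\alpha_t(x)-x\|_2\le\sqrt2\,\|\delta_t(x)\|_2 .
\end{equation}
Since $\id-E_N$ is $N$-bimodular, we also have
\begin{equation}\label{leib}
\begin{aligned}
\|\delta_t(xy)-x\delta_t(y)\|_2&\le\|\alpha_t(x)-x\|_2\,\|y\|,\\
\|\delta_t(yx)-\delta_t(y)x\|_2&\le\|\alpha_t(x)-x\|_2\,\|y\| .
\end{aligned}
\end{equation}
These maps and estimates extend to $N^\omega$.

We call a bounded subset of $N^\omega$ \emph{rigid} if $\|\alpha_t(x)-x\|_2\to0$ uniformly on it as $t\to0$. Tight sets are rigid, and products and adjoints of rigid sets are rigid. The rigid elements form a von Neumann algebra $\RR$ with $N\subset\TT\subset\RR\subset N^\omega$.

\begin{lem}\label{mix}
If $x\in N^\omega$ is far and $y\in N^\omega$, then $\lim_\omega\langle x_n\xi y_n,\eta\rangle=0$ for all $\xi,\eta\in L^2\tilde N\ominus L^2N$.
\end{lem}

\begin{proof}
By density, take $\xi=da$ and $\eta=d'a'$, with $a,a'\in N$ and with $d,d'\in D$ of trace zero. The inner product equals $\tau(a'^*E_N(d'^*x_nd)ay_n)$. Now
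\[
E_N(d'^*x_nd)=\sum_g\tau(d'^*\sigma_g(d))\,(x_n)_gu_g,
\]
and the scalar coefficients vanish at infinity. So this element tends to $0$ in $\|\cdot\|_2$ along $\omega$.
\end{proof}

\begin{lem}\label{r}
Let $\GG\subset\UU(N)$ be a group and $Q=\GG''$. There is a projection $r(Q)\ge z(Q)$ in the center of $\NN_N(Q)''$, depending only on $Q$, such that $(Q)_1r(Q)$ is rigid and, for $x\in N$,
\[
\GG x\text{ is rigid}\iff x=r(Q)x .
\]
\end{lem}

\begin{proof}
The set of $x$ for which $\GG x$ is rigid is a right ideal with $\|\cdot\|_2$-closed unit ball. So it equals $rN$ for a projection $r$. It is invariant under left multiplication by $\GG$, hence $r\in Q'$.

Suppose that $\|\alpha_t(wr)-wr\|_2\le\e$ for all $w\in\GG$. Let $T$ be the element of minimal $\|\cdot\|_2$ in the closed convex hull of $\{wr\alpha_t(rw^*):w\in\GG\}$. Then $\|T-r\|_2\le\e$ and $xT=T\alpha_t(x)$ for all $x\in Q$. Hence $\|\alpha_t(xr)-xr\|_2\le3\e$ for $x\in(Q)_1$.

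Thus $(Q)_1r$ is rigid, and the ideal does not change if $\GG$ is replaced by $\UU(Q)$. It is therefore invariant under left multiplication by $\NN_N(Q)$, so $r$ commutes with $\NN_N(Q)$. Finally, $r\in Q'\cap N\subset\NN_N(Q)''$, and $r\ge z(Q)$ because tight sets are rigid.
\end{proof}

\section{Criteria for uniform convergence}\label{s3}

We keep the setting of Section \ref{s2}. Proposition \ref{crit} is a version of criteria due to Peterson \cite{Pe1,Pe2} and to Chifan and Peterson \cite[Theorems 2.5 and 3.2]{CP}; see also \cite{Va}. We derive the form we need from one estimate.

\begin{lem}\label{basic}
Let $f\in\RR$ be far, let $\VV\subset(N)_1$, and let $\WW\subset N^\omega$ be rigid. Suppose that for each $x\in\VV$ there are $y\in(\TT)_1$ and $f'\in\WW$ with $fx=yf'$. Then $E_N(f^*f)^{1/2}\,\VV$ is rigid. If $\VV$ is a group of unitaries, then $f=fr(\VV'')$.
\end{lem}

\begin{proof}
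Let $\e(t)$ be the supremum of $\|\alpha_t(a)-a\|_2$ over $a\in\WW\cup\{f\}$. By \eqref{leib},
\[
\|f\delta_t(x)-\delta_t(y)f'\|_2\le2\e(t).
\]
The two vectors on the left are orthogonal, whatever the element $y\in\TT$. Indeed, by linearity and continuity we may take $y=au_g$ with $a\in N_0^\omega$. Then $\delta_t(y)=a\delta_t(u_g)$, and Lemma \ref{mix} applies because $a^*f$ is far.

Put $T=E_N(f^*f)^{1/2}$. We get $\|T\delta_t(x)\|_2=\|f\delta_t(x)\|_2\le2\e(t)$ for all $x\in\VV$. By \eqref{trans} and \eqref{leib}, $T\VV$ is rigid. If $\VV$ is a group, then $\VV T$ is rigid as well. So $T=r(\VV'')T$, which gives the last assertion.
\end{proof}

\begin{prop}\label{crit}
Let $Q\subset N$ be a von Neumann subalgebra and put $p=1-r(Q)$.
\begin{enumerate}
\item If $x\in Q'\cap N^\omega$, then $E_\RR(x)p\in\TT$.
\item $r(Q)-z(Q)\le r(\NN_N(Q)'')$.
\item If $Q$ is abelian and $w=(w_n)\in\RR$ with $w_n\in\NN_N(Q)$, then $wp\in\TT$.
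\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $f=E_\RR(x)-E_\TT(x)$ is far and rigid, and it commutes with $Q$. Lemma \ref{basic} with $\VV=\UU(Q)$ gives $fp=0$.

(2) Put $q=r(Q)-z(Q)$. Choose $w\in\UU(Q^\omega)$ such that $f=wq$ is far. For $u\in\NN_N(Q)$ we have $fu=u(u^*wu)q$, and $\WW=\UU(Q^\omega)q$ is rigid. Apply Lemma \ref{basic} with $\VV=\NN_N(Q)$.

(3) Put $f=wp-E_\TT(wp)$, so that $f=fp$. For $d\in\UU(Q)$, the element $wdw^*$ is rigid and commutes with $Q$. By (1), $y=wdw^*p$ lies in $\TT$. Since $p$ commutes with $w$ and $d$, we have $(wp)d=y(wp)$, and hence $fd=yf$. Lemma \ref{basic} gives $fp=0$.
\end{proof}

\section{Transfer lemmas}\label{s4}

{\bf Notation.} Let $\G=\bigoplus_{j\in I}\G_j$, where $I$ is countable and every $\G_j$ satisfies (a). Fix an unbounded cocycle into a mixing representation for each $j$. Let $\G\car A$ be a trace preserving action on an abelian von Neumann algebra such that $M=A\rtimes\G$ is a factor.

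Suppose that $M=B\rtimes\La$ for a free action on an abelian algebra $B$, with canonical unitaries $v_\lambda$. As in \cite{PV1}, define
\[
\Delta:M\to M\oo M,\qquad\Delta(bv_\lambda)=bv_\lambda\otimes v_\lambda .
\]
This embedding preserves the trace, and $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$.

We regard $M$, $M\oo M$ and $M\oo M\oo M$ as crossed products by $\G_j$, by writing the \emph{last} tensor factor as $M_{(j)}\rtimes\G_j$. The resulting notions are called $j$-tight, $j$-rigid and $j$-far, and we write $z_j$, $r_j$, $\TT_j$.

\begin{lem}\label{rz}
For every $j\in I$:
\begin{enumerate}
\item $r_j(B)=z_j(B)\in\{0,1\}$;
\item $r_j(L\La)=z_j(L\La)$;
\item $r_j(\Delta(M))=z_j(\Delta(M))$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $j$. Since the cocycle is unbounded and $M$ is a factor, $r(M)=0$. As $B$ is regular, (1) follows from Proposition \ref{crit}(2).

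(2) If $r(B)=1$, then $\{bv_\lambda:b\in\UU(B),\lambda\in\La\}\,r(L\La)$ is rigid. So $r(L\La)\le r(M)=0$.

Now assume that $r(B)=z(B)=0$, and put $q=r(L\La)-z(L\La)$. Choose $w=(v_{\lambda_n})$ such that the rigid element $f=wq=qw$ is far. For $d\in\UU(B)$ we have $fdq=q(wdw^*)f$. Applying $E_\RR$ gives
\[
f\,dq=qE_\RR(wdw^*)\,f ,
\]
and $E_\RR(wdw^*)\in\TT$ by Proposition \ref{crit}(1). By Lemma \ref{basic}, the set $q\,\UU(B)\,q$ is rigid.

Take a far unitary $d\in B^\omega$. For $b\in\UU(B)$, the element $qbdq$ is far. It is also rigid, so it equals $qE_\RR(bd)q$, which lies in $\TT$ by Proposition \ref{crit}(1). Hence $qbdq=0$. Put $s=\bigvee_{b\in\UU(B)}b^*qb$. Then $s\in B'\cap M=B$ and $s\ge q$. Therefore $dq=sdq=0$, and $q=0$.

(3) Let $r=r(\Delta(M))$. The set $\{u\otimes v_\lambda:u\in\UU(M),\lambda\in\La\}\,r$ is rigid, so $r\le r(M\oo L\La)$. The latter projection has the form $1\otimes r'$, and $r'\le r(L\La)=z(L\La)$. Hence $\{bv_\lambda\otimes v_\lambda:b\in\UU(B),\lambda\in\La\}\,r$ is tight. By \eqref{zchar}, $r\le z(\Delta(M))$.
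\end{proof}

Fix $i\in I$ and a subgroup $\Omega<\G_i$ with the relative property (T). Put
\[
\GG=\{\Delta(u_g):g\in\Omega\}.
\]
For each $j$, the functions $g\mapsto\langle\alpha_t(\Delta(u_g)),\Delta(u_g)\rangle$ are positive definite and tend to $1$ pointwise. So $\GG$ is $j$-rigid for every $j$. The next lemma follows the transfer principle of \cite[Lemma 3.2]{PV1}.

\begin{lem}\label{transfer}
If $B\not\prec_MM_{(i)}$, then $\GG$ is $i$-tight.
\end{lem}

\begin{proof}
Let $\alpha_t$ be the deformation associated with $\G_i$. The numbers $m_g(\lambda)=\|E_B(u_gv_\lambda^*)\|_2^2$ define a probability measure on $\La$. Choose $t_k>0$ such that, for all $g\in\Omega$,
\[
\sum_\lambda m_g(\lambda)\|\alpha_{t_k}(v_\lambda)-v_\lambda\|_2^2=\|\alpha_{t_k}(\Delta(u_g))-\Delta(u_g)\|_2^2\le4^{-k}.
\]
Put $\Psi(\lambda)=\sum_{k\ge1}2^k\|\alpha_{t_k}(v_\lambda)-v_\lambda\|_2^2$. Then $m_g(\{\Psi>C\})\le1/C$ for $g\in\Omega$.

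The set $\{v_\lambda:\Psi(\lambda)\le C\}$ is $i$-rigid. Since $r_i(B)=0$ by Lemma \ref{rz}, Proposition \ref{crit}(3) shows that this set is $i$-tight. So for a large finite $F\subset\G_i$ and all $g\in\Omega$,
\[
\|\Delta(u_g)-P_F(\Delta(u_g))\|_2^2=\sum_\lambda m_g(\lambda)\|v_\lambda-P_F(v_\lambda)\|_2^2\le2/C .\qedhere
\]
\end{proof}

The first step of the next proof adapts \cite[Lemma 4.5]{CP}. The second step is what allows any number of factors.

\begin{lem}\label{coass}
If $\GG$ is $i$-tight, then it is $j$-tight for every $j\in I$.
\end{lem}

\begin{proof}
Let $w=(w_n)$ be a sequence in $\GG$ and put $f=w-E_{\TT_j}(w)$. We must show that $f=0$. Let $p=z_j(\Delta(M_{(i)}))$. Since $M_{(i)}$ is regular in $M$, we have
\[
p\in\Delta(M)'\cap(M\oo M)\subset B\oo M .
\]

\emph{Step 1: $f=fp$.} Put $q_1=r_j(\Delta(A))$ and $q_2=r_j(\Delta(L\G_{I\setminus\{i\}}))$. The element $w$ is $j$-rigid. Its entries normalize $\Delta(A)$ and commute with $\Delta(L\G_{I\setminus\{i\}})$. Parts (3) and (1) of Proposition \ref{crit} give $f=fq_1=fq_2$.

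By Lemma \ref{r}, $q_1$ commutes with $\Delta(M)$, and therefore with $q_2$. The elements
\[
\Delta(au_h)q_1q_2=\Delta(a)q_1\,\Delta(u_h)q_2\qquad(a\in\UU(A),\ h\in\G_{I\setminus\{i\}})
\]
form a $j$-rigid set. Hence $q_1q_2\le q:=r_j(\Delta(M_{(i)}))$. By Proposition \ref{crit}(2) and Lemma \ref{rz}(3),
\[
q-p\le r_j(\Delta(M))=z_j(\Delta(M))\le p .
\]
So $q=p$, and $f=fp$.

\emph{Step 2: $fp=0$.} Apply \eqref{zchar} to the group $\UU(M)\otimes\Delta(\UU(M_{(i)}))$. It shows that $(M\oo\Delta(M_{(i)}))_1(1\otimes p)$ is $j$-tight.

Since $\GG$ is $i$-tight, the $w_n$ are uniformly approximated in $\|\cdot\|_2$ by sums $\sum_{k\in F}(1\otimes u_k)x_{n,k}$, with $F\subset\G_i$ finite and $x_{n,k}\in(M\oo M_{(i)})_1$. Applying $\id\otimes\Delta$, we obtain
\[
(\Delta\otimes\id)(w)(1\otimes p)=(\id\otimes\Delta)(w)(1\otimes p)\in\TT_j .
\]
The map $\Delta\otimes\id$ does not change the last tensor factor. So it preserves membership in $\TT_j$ and sends $j$-far elements to $j$-far elements. It follows that
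\[
(\Delta\otimes\id)(f)(1\otimes p)=0 .
\]
Put $T=E_{M\oo M}(f^*f)$ and $p_0=(\tau\otimes\id)(p)$. For $x\in M$ and $b\in B$ we have $\tau(\Delta(x)(1\otimes b))=\tau(x)\tau(b)$. As $p\in B\oo M$, this gives
\[
0=\tau\big((\Delta\otimes\id)(T)(1\otimes p)\big)=\tau\big(T(1\otimes p_0)\big).
\]
The support of $1\otimes p_0$ dominates $p$. Hence $Tp=0$, and so $fp=0$.
\end{proof}

\section{Uniqueness of group measure space Cartan subalgebras}\label{s5}

\begin{thm}\label{local}
In the setting of Section \ref{s4}, $B\prec_MM_{(i)}$ for every $i$ such that $\G_i$ satisfies {\rm(b)}.
\end{thm}

\begin{proof}
Let $\Omega<\G_i$ be as in (b), and suppose that $B\not\prec_MM_{(i)}$. By Lemmas \ref{transfer} and \ref{coass}, $\GG$ is $j$-tight for every $j$.

As the finite set $J$ increases to $I$, the positive definite functions $g\mapsto\|(\id\otimes E_{M_J})\Delta(u_g)\|_2^2$ tend to $1$ pointwise, hence uniformly on $\Omega$. Together with $j$-tightness for $j\in J$, this shows that $\GG$ is tight in $(M\oo A)\rtimes\G$. By Proposition \ref{z}, there is a nonzero $\Delta(L\Omega)$-central vector in
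\[
\mathcal H=L^2\langle M\oo M,e_{M\oo A}\rangle=L^2M\otimes L^2\langle M,e_A\rangle .
\]
View $\mathcal H$ as an $M$-bimodule through $\Delta$. Since $A$ is amenable, $\mathcal H$ is weakly contained in $L^2M\otimes(L^2M\otimes L^2M)$. This is a multiple of $L^2\langle M,e_B\rangle$, which is weakly contained in the coarse bimodule because $B$ is amenable; see \cite[Lemma 4.1]{CP}.

So the conjugation representation of $\Omega$ on $\mathcal H$ is weakly contained in the regular representation. It has a nonzero invariant vector, which contradicts the nonamenability of $\Omega$.
\end{proof}

\begin{cor}\label{finite}
Let $\G=\G_1\times\dots\times\G_m$, where each $\G_i$ satisfies {\rm(a)} and {\rm(b)}, and let $\G\car X$ be free, ergodic and p.m.p. Then every group measure space Cartan subalgebra $B$ of $L^\infty(X)\rtimes\G$ is unitarily conjugate to $L^\infty(X)$.
\end{cor}

\begin{proof}
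By Theorem \ref{local} and Lemma \ref{rz}(1), $(B)_1$ is $i$-tight for $i=1,\dots,m$. So it is tight in $L^\infty(X)\rtimes\G$, and Theorem \ref{conj} applies.
\end{proof}

\section{Infinite direct sums}\label{s6}

In this section $\G=\bigoplus_{i\in I}\G_i\car(X,\mu)$ is free, ergodic and p.m.p., $A=L^\infty(X)$ and $M=A\rtimes\G$. We call a group $G$ \emph{non-inner amenable} if its conjugation representation on $\ell^2(G\setminus\{e\})$ has no almost invariant vectors.

\begin{lem}\label{inner}
Every $G\in\CR$ is non-inner amenable.
\end{lem}

\begin{proof}
The unbounded cocycle $c$ is bounded on $\Omega$. After adding a coboundary, we may assume that $\Omega$ lies in the proper subgroup $K=c^{-1}(0)$. For $g\notin K$, the group $K\cap gKg^{-1}$ fixes $c(g)\ne0$, so it is finite by mixing.

Suppose that $\xi_n\in\ell^2(G\setminus\{e\})$ are almost invariant unit vectors. We may take them $\Omega$-invariant. An element of their support commutes with a finite index subgroup of $\Omega$, so it lies in $K$. Fix $g\notin K$. By almost invariance, the $\xi_n$ concentrate on the finite set $K\cap gKg^{-1}$. A limit point is a nonzero invariant vector, which is impossible since $G$ is i.c.c.
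\end{proof}

\begin{lem}\label{gap}
Assume that all $\G_i$ are non-inner amenable, that the action is strongly ergodic, and that some tail acts discretely. Let $\zeta_n\in L^2M\otimes\ell^2$ satisfy
\[
\langle a\zeta_n,\zeta_n\rangle=\tau(a)\quad(a\in A),\qquad\|x\zeta_n-\zeta_nx\|\to0\quad(x\in A\cup\{u_g:g\in\G\}).
\]
Then the distance from $\zeta_n$ to $1\otimes\ell^2$ tends to $0$. In particular, $M$ is full.
\end{lem}

\begin{proof}
Write $\zeta_n=\sum_hf_{n,h}u_h$ with $f_{n,h}\in L^2(X,\ell^2)$. Then $F_n=(f_{n,h})_h$ maps $X$ into the unit sphere of $\ell^2\G\otimes\ell^2$.

For each $i$, the vectors $k\mapsto(\sum_{h_i=k}\|f_{n,h}\|^2)^{1/2}$ in $\ell^2\G_i$ are almost conjugation invariant, so they tend to $\delta_e$. Hence the mass of $F_n$ concentrates on any given tail. Every $g\in\G$ commutes with a tail, so $\|\sigma_g(F_n)-F_n\|_2\to0$.

We now use a standard Gaussian argument. Let $\e>0$. By strong ergodicity there are a finite $S\subset\G$ and $C>0$ such that
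\[
\|f-\tau(f)\|_2^2\le\e+C\sum_{g\in S}\|\sigma_g(f)-f\|_2^2\qquad(f\in(A)_1).
\]
Apply this to $f(x)=\exp(iW(F_n(x)))$, where $W$ is the standard Gaussian process on the underlying real Hilbert space. If $d=\|F_n(x)-F_n(y)\|$, then $d\le2$, and the expectation of $|f(x)-f(y)|^2$ is $2-2e^{-d^2/2}\in[d^2/3,d^2]$. Taking expectations gives
\[
\Big\|F_n-\int F_n\Big\|_2^2\le3\e+3C\sum_{g\in S}\|\sigma_g(F_n)-F_n\|_2^2 .
\]
So $\|\zeta_n-\sum_hu_h\otimes\eta_{n,h}\|\to0$, where $\eta_{n,h}=\int f_{n,h}$. Almost commutation with $a\in A$ now gives
\[
\sum_h\|\eta_{n,h}\|^2\|\sigma_h(a)-a\|_2^2\to0 .
\]
By discreteness, there are $a_1,\dots,a_l\in A$ with $\sum_k\|\sigma_h(a_k)-a_k\|_2^2\ge1$ for all $h\ne e$ in some tail. Hence $\sum_{h\ne e}\|\eta_{n,h}\|^2\to0$.

Applied to central sequences of unitaries, this shows that $M$ is full.
\end{proof}

The next theorem applies to every Cartan subalgebra. Its third step is an approximate form of the classical fact that an idempotent probability measure on a discrete group is uniform on a finite subgroup.

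\begin{thm}\label{global}
In addition to the assumptions of Lemma \ref{gap}, suppose that all but finitely many $\G_i$ are torsion-free. Let $B\subset M$ be a Cartan subalgebra with $B\prec_MM_{(i)}$ for all $i$. Then $B$ is unitarily conjugate to $A$.
\end{thm}

\begin{proof}
Since $B$ is regular and $M$ is a factor, $(B)_1$ is tight in $M_{(i)}\rtimes\G_i$ for every $i$. Let $J\subset I$ be finite, and put $G=\G_J$ and $Q=M_{I\setminus J}$. Then $M=Q\rtimes G$ and $B\prec_MQ$.

\emph{Step 1: averaging over $B$.} Put $\mathcal M=\langle M,e_Q\rangle$. For $g\in G$, let $p_g=u_ge_Qu_g^*$ be the projection onto $L^2(Qu_g)$. Conjugation by right multiplication with the $u_g$, $g\in G$, defines a $\Tr$-preserving action on $\mathcal M$ whose fixed point algebra is $M$.

The supremum of the finite trace projections in $B'\cap\mathcal M$ is nonzero. It is invariant under this action and under $\NN_M(B)$. So it belongs to $M'\cap M$ and equals $1$. Hence there is a normal $\Tr$-preserving conditional expectation $\EE:\mathcal M\to B'\cap\mathcal M$. It commutes with $\Ad u$ for $u\in\NN_M(B)$. On $L^2\mathcal M$ it is the projection onto the $B$-central vectors. On $M$ it equals $E_B$, because it is invariant under $\Ad\,\UU(B)$ and $B$ is maximal abelian.

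Put $\zeta_J=\EE(e_Q)^{1/2}\in L^2\mathcal M$. For $x\in M$,
\begin{equation}\label{tracial}
\langle x\zeta_J,\zeta_J\rangle=\langle\zeta_Jx,\zeta_J\rangle=\Tr(E_B(x)e_Q)=\tau(x).
\end{equation}
For $u\in\NN_M(B)$, the Powers--St{\o}rmer inequality gives
\[
\|u\zeta_J-\zeta_Ju\|^2\le\|\EE(ue_Qu^*-e_Q)\|_1\le\|ue_Qu^*-e_Q\|_1\le2\sqrt2\,\|u-E_Q(u)\|_2 .
\]
Suppose that the finite sets $J_n$ are eventually disjoint from each finite subset of $I$. Then the right side tends to $0$ along $J_n$. By \eqref{tracial} and the regularity of $B$, we get $\|x\zeta_{J_n}-\zeta_{J_n}x\|\to0$ for all $x\in M$.

\emph{Step 2: $\zeta_J$ is close to a function on $G$.} The map $p_gx\mapsto x\otimes\delta_g$ identifies the $Q$-bimodule $L^2\mathcal M$ with $L^2M\otimes\ell^2G$, where $Q$ acts on the first leg. Put $\e=1/100$. By Step 1 and Lemma \ref{gap}, there is a finite $J_0\subset I$ with the following property. For each finite $J$ disjoint from $J_0$, there is a unit vector $\eta\in\ell^2G$ such that
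\[
\|\zeta_J-\hat\eta\|\le\e,\qquad\text{where }\hat\eta=\sum_g\eta(g)p_g .
\]
Enlarge $J_0$ so that $\G_i$ is torsion-free for $i\notin J_0$.

Fix such $J$ and $\eta$, and put $\ell(g)=\|\eta(g^{-1}\,\cdot)-\eta\|$. This function on $G$ is symmetric and subadditive. For $b\in\UU(B)$, write $b=\sum_{g\in G}b_g$ with $b_g\in Qu_g$. We have $b_gp_h=p_{gh}b_g$, and $b$ commutes with $\zeta_J$. Therefore
\begin{equation}\label{energy}
\sum_{g\in G}\|b_g\|_2^2\,\ell(g)^2=\|b\hat\eta-\hat\eta b\|^2\le4\e^2 .
\end{equation}

\emph{Step 3: $\ell(g)>1$ for $g\ne e$.} Consider the probability measure
\[
\nu(g)=\|p_g\zeta_J\|^2=\Tr(p_g\EE(e_Q)).
\]
The element $\EE(e_Q)$ lies in the $L^2$-closed convex hull of the $be_Qb^*$, $b\in\UU(B)$, and $\Tr(p_gbe_Qb^*)=\|b_g\|_2^2$. So \eqref{energy} and Fatou's lemma give $\sum_g\nu(g)\ell(g)^2\le4\e^2$.

Let $S=\{\ell\le1/10\}$. Then $\nu(G\setminus S)\le400\e^2$, and hence $\|\eta1_{G\setminus S}\|\le21\e$. If $g\in SS^{-1}$, then $\ell(g)\le1/5$. Otherwise $gS\cap S=\emptyset$, so $|\langle\eta(g^{-1}\,\cdot),\eta\rangle|\le42\e<1/2$ and $\ell(g)>1$.

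Thus $\{\ell\le1\}=\{\ell\le1/5\}$, and this set is a subgroup of $G$. It is finite, because coefficients of the regular representation vanish at infinity. As $G$ is torsion-free, it is trivial.

\emph{Step 4: conclusion.} By Step 3 and \eqref{energy}, $\|b-E_{M_{I\setminus J}}(b)\|_2\le2\e$ for all $b\in\UU(B)$. Letting $J$ increase to $I\setminus J_0$ gives $\|b-E_{M_{J_0}}(b)\|_2\le2\e$. By tightness in the finitely many coordinates of $J_0$, there is a finite $F\subset\G$ with $\|P_F(b)\|_2\ge1/2$ for all $b\in\UU(B)$. So $B\prec_MA$, and Theorem \ref{conj} applies.
\end{proof}

The converse needs no assumption on the groups $\G_i$.

\begin{prop}\label{many}
If no tail of $\G$ acts discretely, then there are continuum many automorphisms $\theta$ of $M$ such that the algebras $\theta(A)$ are pairwise not unitarily conjugate.
\end{prop}

\begin{proof}
Choose pairwise disjoint finite sets $J_k\subset I$ and elements $e\ne h_k\in\G_{J_k}$ with $\sigma_{h_k}\to\id$. The commuting unitaries $w_k=\exp(i(u_{h_k}+u_{h_k}^*)/4)$ form a central sequence.

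The element $u_{h_k}+u_{h_k}^*$ has norm at most $2$, trace $0$ and variance at least $2$. Since $|e^{ia}-e^{ib}|\ge|a-b|/2$ for $|a-b|\le1$, we get
\[
1/32\le1-|\tau(w_k)|^2\le\sin^2(1/2)<1/4 .
\]
So every Fourier coefficient of $w_k$ has squared modulus at most $\kappa=31/32$.

After passing to a subsequence, $\sum_k\|[w_k,x]\|_2<\infty$ for all $x$ in a $\|\cdot\|_2$-dense subset of $M$. For $s\in\{-1,0,1\}^{\mathbb N}$, the pointwise limit $\theta_s=\lim_n\Ad(w_1^{s_1}\cdots w_n^{s_n})$ is then an automorphism with inverse $\theta_{-s}$. For $s,s'\in\{0,1\}^{\mathbb N}$ we have $\theta_{s'}^{-1}\theta_s=\theta_{s-s'}$. So it suffices to show that $\theta_s(\UU(A))$ is not tight in $A\rtimes\G$ when $s$ has infinite support.

Given $m$, choose $n$ so that at least $m$ of $s_1,\dots,s_n$ are nonzero. Put $J=J_1\cup\dots\cup J_n$ and write $w=w_1^{s_1}\cdots w_n^{s_n}=\sum_{h\in\G_J}\beta_hu_h$. Then $|\beta_h|^2\le\kappa^m$.

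For $g\in\G_J$, let $p_g$ be the projection onto $L^2(M_{I\setminus J}u_g)$. It commutes with $\Ad w_k$ for $k>n$. So for $a\in A$,
\[
\|p_g(\theta_s(a))\|_2^2=\|p_g(waw^*)\|_2^2=\Big\|\sum_h\beta_h\overline{\beta_{g^{-1}h}}\,\sigma_h(a)\Big\|_2^2 ,
\]
and the last sum converges absolutely. Let $a$ take independent random signs on the atoms of a finite partition of $X$. Along an increasing sequence of partitions that separates points, freeness shows that the expectation of the right side tends to
\[
\sum_h|\beta_h|^2|\beta_{g^{-1}h}|^2\le\kappa^m .
\]
Hence $\inf_{a\in\UU(A)}\|P_F(\theta_s(a))\|_2^2\le|F|\kappa^m$ for every finite $F\subset\G$. Since $m$ is arbitrary, this infimum is $0$.
\end{proof}

\begin{thm}\label{main}
Let $\G_i\in\CR$, with all but finitely many torsion-free, and let $\G\car X$ be strongly ergodic. Then $M$ has a unique group measure space Cartan subalgebra up to unitary conjugacy if and only if $M$ is full, if and only if some tail acts discretely. Otherwise there are continuum many unitary conjugacy classes.
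\end{thm}

\begin{proof}
If a tail acts discretely, then $M$ is full by Lemmas \ref{inner} and \ref{gap}. Uniqueness follows from Theorems \ref{local} and \ref{global}. If no tail acts discretely, then Proposition \ref{many} applies, and the sequence $(u_{h_k})$ in its proof shows that $M$ is not full.
\end{proof}

\section{$W^*$-superrigidity applications}\label{s7}

An action is \emph{mildly mixing} if $\liminf_{g\to\infty}\mu(gU\triangle U)>0$ whenever $0<\mu(U)<1$.

\begin{cor}
Let $\G$ be as in Theorem B, and let $\G\car X$ be free, p.m.p.\ and mildly mixing. Then $L^\infty(X)\rtimes\G$ has a unique group measure space Cartan subalgebra. In particular, every free ergodic p.m.p.\ action with an isomorphic crossed product is orbit equivalent to $\G\car X$.
\end{cor}

\begin{proof}
By freeness and mild mixing, $\G$ acts discretely and every infinite subgroup acts ergodically. Some infinite subgroup has the relative property (T), so the action is strongly ergodic. Apply Theorem \ref{main}.
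\end{proof}

Popa proved the following in \cite[Corollary 1.3]{Po3}. Let $G_1,G_2$ be nonamenable groups such that $G_1\times G_2$ has no nontrivial finite normal subgroup. Then a free $s$-malleable p.m.p.\ action of $G_1\times G_2$ is OE-superrigid if its restriction to $G_1$ is weakly mixing and its restriction to $G_2$ has stable spectral gap. Such an action is strongly ergodic, so Theorems A and B give:

\begin{cor}
Let $\G=\bigoplus_{i\in I}\G_i$ with $\G_i\in\CR$, and let $\emptyset\ne J\subsetneq I$. Let $\G\car X$ be a free $s$-malleable p.m.p.\ action such that $\G_J$ is weakly mixing and $\G_{I\setminus J}$ has stable spectral gap. If $I$ is infinite, assume also that all but finitely many $\G_i$ are torsion-free and that some tail acts discretely. Then $\G\car X$ is $W^*$-superrigid.
\end{cor}

For a generalized Bernoulli action $\G\car\mathbb T^K$, the discreteness condition holds whenever some finite subset of $K$ has trivial pointwise stabilizer.

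\section{Other unique decomposition results}\label{s8}

Theorem \ref{global} can be combined with other results that treat one coordinate at a time.

\begin{thm}\label{allcartan}
Let each $\G_i$ be an i.c.c.\ nonelementary hyperbolic group, or a free product $L_1*L_2$ with $|L_1|\ge2$ and $|L_2|\ge3$. Suppose that all but finitely many $\G_i$ are torsion-free. For a free, strongly ergodic p.m.p.\ action of $\G=\bigoplus_i\G_i$, the factor $M=L^\infty(X)\rtimes\G$ has a unique Cartan subalgebra up to unitary conjugacy if and only if it is full, if and only if some tail acts discretely.
\end{thm}

\begin{proof}
These groups are non-inner amenable; see \cite{DGO}. If $G$ is one of them and a tracial crossed product $N_0\rtimes G$ is a factor, then every regular amenable subalgebra $B$ satisfies $B\prec N_0$. This follows from \cite[Theorem 1.4]{PV3} and \cite[Theorem 7.1]{Io}, respectively. So every Cartan subalgebra of $M$ satisfies $B\prec_MM_{(i)}$ for all $i$. Now repeat the proof of Theorem \ref{main}.
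\end{proof}

The assumption on torsion cannot be dropped from Theorems \ref{global} and \ref{allcartan}.

\begin{prop}\label{torsion}
Let $L$ be an infinite countable group and put $\G_i=L*\mathbb Z/2$ for $i\ge0$. Then $\G=\bigoplus_{i\ge0}\G_i$ has a free ergodic p.m.p.\ action whose crossed product is full and has two Cartan subalgebras that are not unitarily conjugate.
\end{prop}

\begin{proof}
Let $h_i$ generate the copy of $\mathbb Z/2$ in $\G_i$. Put $H=\bigoplus_{i\ge1}\langle h_i\rangle$ and $\overline H=\prod_{i\ge1}\langle h_i\rangle$. Let $X=X_1\times X_2$, where $X_2=\mathbb T^{\G/H}$ carries the generalized Bernoulli action and $X_1=(\widehat H\times\{\pm1\})^{\G_0}$. Denote the coordinates on $X_1$ by $(\chi_g,t_g)_{g\in\G_0}$.

On $X_1$, the group $\G_0$ acts by the shift. The other factors act through the retraction onto $H$, by
\[
h\cdot(\chi_g,t_g)_g=(\chi_g,\chi_g(h)t_g)_g .
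\]
Both $\G$ and $\overline H$ act faithfully on $\G/H$. So they act freely on the conull set of injective points of $X_2$.

The group $\G_0$ acts on $X$ as a Bernoulli shift, so the action is strongly ergodic. An element outside $H$ moves the coordinate of $X_2$ at $eH$ to an orthogonal function. A nontrivial element of $H$ does the same to $t_e$. Thus $\G$ acts discretely, and $M=A\rtimes\G$ is full by Lemma \ref{gap}.

Put $B=A^H\vee LH$. Suppose that $\sum a_gu_g$ commutes with $B$ and that $a_g\ne0$. Then $gx\in\overline Hx$ for some injective $x\in X_2$, which forces $g\in H$. Commutation with $LH$ then gives $a_g\in A^H$. So $B$ is maximal abelian.

As an $\overline H$-space, $X_2\cong\overline H\times(X_2/\overline H)$. So there are $\pm1$-valued functions $d_i$ on $X_2$ with $\sigma_{h_j}(d_i)=(-1)^{\delta_{ij}}d_i$. The $d_i$ and the $t_g$ normalize $B$, and together with $A^H$ they generate $A$. Hence $A\rtimes H\subset\NN_M(B)''$.

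Let $H_n=\bigoplus_{i>n}\langle h_i\rangle$. The unitary $v=\prod_{i=1}^n\big((d_i+u_{h_i})/\sqrt2\big)\in A\rtimes H$ exchanges $d_i$ and $u_{h_i}$ for $i\le n$. So $vBv^*=A^{H_n}\vee LH_n$, and this algebra is normalized by $\G_0\times\dots\times\G_n$. As $n$ is arbitrary, $B$ is a Cartan subalgebra. It is not unitarily conjugate to $A$, because $\{u_h:h\in H\}$ is not tight.
\end{proof}

\begin{rem}
If $L$ has property (T), then $L*\mathbb Z/2\in\CR$. So a full crossed product by an infinite direct sum of groups in $\CR$ need not have a unique Cartan subalgebra. We leave three questions open:
\begin{enumerate}
\item Does Theorem A hold for all Cartan subalgebras?
\item Does Theorem B hold without the assumption on torsion?
\item What is the exact criterion for actions of infinite direct sums that are not strongly ergodic?
\end{enumerate}
\end{rem}

\end{document}
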